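\documentclass[11pt]{amsart}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bB}{\mathfrak{B}}
\newcommand{\bC}{\mathfrak{C}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Csp}{CSP}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\NAE}{NAE}

\begin{document}

\title[Combinations of Qualitative CSPs Beyond 2-Set-Transitivity]{Combinations of Qualitative Constraint Satisfaction Problems Beyond 2-Set-Transitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bB_1$ and $\bB_2$ be $\omega$-categorical structures without algebraicity that contain the disequality relation and have polynomial-time tractable CSPs. Bodirsky and Greiner showed that the convexity condition of Nelson and Oppen is necessary for tractability of the combined CSP (unless P=NP) if both structures are 2-set-transitive and can prevent crosses. We show that transitivity suffices in place of 2-set-transitivity. If only one of the structures is transitive, we still obtain a dichotomy between P and NP-complete, but it has an additional tractable case, which is solved by a reduction to 2-SAT. This refutes a conjecture of Bodirsky, Greiner, and Rydval (unless P=NP). For 2-set-transitive structures we classify all combinations, with no assumption on crosses.
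\end{abstract}

\maketitle

\section{Introduction}
The theorem of Bulatov and Zhuk~\cite{Bul17,Zhu20} determines the complexity of every constraint satisfaction problem over a finite domain. Over infinite domains much less is known, and it is natural to ask how complexity behaves under the operations that build new problems from old ones. One of the most important of these operations is the union of two theories with disjoint signatures. The method of Nelson and Oppen~\cite{NO79,Opp80} turns two polynomial-time decision procedures into one for the union if, among other conditions, both theories are \emph{convex}. This article is about what happens when they are not.

\subsection{Qualitative CSPs and their combinations}
For a structure $\bB$ with finite relational signature, $\Csp(\bB)$ asks whether a given conjunction of atomic formulas (equalities included) is satisfiable in $\bB$. The problems of qualitative reasoning typically have a template $\bB$ that is \emph{$\omega$-categorical}, which means that its automorphism group has finitely many orbits of $n$-tuples for each $n$. Such a structure has \emph{no algebraicity} if, for every finite set $A$ of elements, each element outside $A$ has an infinite orbit under the automorphisms that fix $A$ pointwise. It is \emph{transitive} if it has one orbit of elements, and \emph{2-set-transitive} if it has one orbit of two-element sets. An infinite 2-set-transitive structure is transitive.

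\begin{definition}
A structure is \emph{admissible} if it is countably infinite and $\omega$-categorical, has no algebraicity, and has a finite relational signature with a symbol for $\neq$.
\end{definition}

Two countably infinite $\omega$-categorical structures without algebraicity and with disjoint signatures have a \emph{generic combination} $\bB_1*\bB_2$, unique up to isomorphism~\cite{BG20}. Its CSP is the satisfiability problem for conjunctions of atomic formulas modulo $\Th(\bB_1)\cup\Th(\bB_2)$. Signatures of structures that we combine are always assumed to be disjoint.

\subsection{The Nelson-Oppen criterion and its converse}
A \emph{pp-formula} is an existentially quantified conjunction of atomic formulas. A finite set $D$ of disequalities is \emph{consistent with} a pp-formula $\phi$ if $\phi\wedge\bigwedge D$ is satisfiable.

\begin{definition}
A structure is \emph{$k$-convex} if, for every pp-formula $\phi$, a finite set of disequalities is consistent with $\phi$ whenever all its subsets of size at most $k$ are. It is \emph{convex} if it is 1-convex. It \emph{can prevent crosses}~\cite{BG20} if there is a pp-formula $\psi(x,y,u,v)$ which entails $x\neq y\vee u\neq v$, has a solution with $x=y$ and $x,u,v$ pairwise distinct, and has a solution with $u=v$ and $x,y,u$ pairwise distinct.
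\end{definition}

For $\omega$-categorical structures, convexity is equivalent to having a binary injective \emph{polymorphism}, that is, an injective homomorphism from $\bB^2$ to $\bB$; see~\cite{BG20}. Let $\bB_1,\bB_2$ be admissible with CSPs in P. If both are convex, then $\Csp(\bB_1*\bB_2)$ is in P by the result of Nelson and Oppen. Bodirsky and Greiner~\cite[Theorem~1.4]{BG20} proved that it is NP-hard otherwise, provided that both structures are 2-set-transitive and can prevent crosses. Earlier hardness results for combinations are due to Schulz~\cite{Sch00}.

Bodirsky, Greiner, and Rydval~\cite{BGR22} went on to classify all combinations of two structures that are first-order definable in $(\Q;<)$. They also showed that one particular non-convex structure of this kind has an NP-hard combination with every $\omega$-categorical structure without algebraicity that can prevent crosses. Tractable combinations that fall outside the Nelson-Oppen criterion were found in~\cite{BG21}. Conjecture~7.1 of~\cite{BGR22} predicts that no transitivity assumption is needed at all. It concerns countably infinite $\omega$-categorical structures without algebraicity that can prevent crosses and are not preserved by all permutations. It asserts that the combined CSP of two such structures is NP-hard, unless both have a constant polymorphism, or both have a binary injective polymorphism and a CSP in P. We address the following two questions.

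\medskip
\noindent{\bf Question 1.} How much symmetry is needed for convexity to be necessary?

\medskip
\noindent{\bf Question 2.} What happens if one of the structures cannot prevent crosses?

\subsection{Results}
Write $\NAE_k$ for the relation consisting of all non-constant $k$-tuples, so that $\NAE_2$ is $\neq$.

\begin{theorem}\label{thm:trans}
Let $\bB_1,\bB_2$ be transitive admissible structures whose CSPs are in P.
\begin{enumerate}
\item If both are convex, then $\Csp(\bB_1*\bB_2)$ is in P.
\item If one is not convex and the other can prevent crosses, then $\Csp(\bB_1*\bB_2)$ is NP-complete.
\item In the remaining case, say that $\bB_1$ is not convex and $\bB_2$ cannot prevent crosses. Then $\Csp(\bB_1*\bB_2)$ is polynomial-time equivalent to $\Csp(\bB_1,\NAE_k)$ for some $k\geq2$. If $\bB_1$ is 2-set-transitive, this problem is in P.
\end{enumerate}
\end{theorem}

Items (1) and (2) extend the theorem of Bodirsky and Greiner from 2-set-transitive to transitive structures. They confirm the conjecture for transitive admissible structures with tractable CSPs. Under the original symmetry assumption, item (3) completes the classification.

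\begin{corollary}\label{cor:2set}
Let $\bB_1,\bB_2$ be 2-set-transitive admissible structures whose CSPs are in P. Then $\Csp(\bB_1*\bB_2)$ is NP-complete if one of them is not convex and the other can prevent crosses, and it is in P in all other cases.
\end{corollary}

If one structure is not transitive, the answer changes. To describe it, we call the partition of the free variables induced by a solution of a pp-formula $\phi$ a \emph{kernel} of $\phi$. We say that some sets of variables \emph{can be merged} if one solution of $\phi$ is constant on each of them.

\begin{definition}
A structure is \emph{$r$-local} if it is convex and the following holds for every pp-formula $\phi$ with an injective solution: a partition $\pi$ of the free variables is a kernel of $\phi$ whenever any $r$ (not necessarily distinct) classes of $\pi$ can be merged.
\end{definition}

\begin{theorem}\label{thm:one}
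Let $\bB_1,\bB_2$ be admissible structures that can prevent crosses and whose CSPs are in P, and suppose that at least one of them is transitive. Then $\Csp(\bB_1*\bB_2)$ is in P if
\begin{enumerate}
\item both structures are convex, or
\item one of them is 2-convex and the other is 2-local.
\end{enumerate}
Otherwise, $\Csp(\bB_1*\bB_2)$ is NP-complete.
\end{theorem}

The second tractable case is not contained in the first. Hence, unless P=NP, Conjecture~7.1 of~\cite{BGR22} is false. It already fails for the random tournament combined with an admissible structure that has two orbits of elements (Example~\ref{ex:two}). It also fails for two transitive structures if $\neq$ is absent (Example~\ref{ex:noneq}). So neither transitivity nor the disequality relation can be dropped from Theorem~\ref{thm:trans}.

\subsection{Outline of the article}
Section~\ref{sec:kernels} translates generic combinations into statements about kernels. Section~\ref{sec:hard} contains the hardness results, which are direct reductions from satisfiability. Section~\ref{sec:easy} contains the algorithms and ends with the proofs of the two theorems. Examples follow in Section~\ref{sec:examples}, and Section~\ref{sec:open} describes the cases that we leave open.

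\section{Generic Combinations and Kernels}\label{sec:kernels}
We use only the following properties of $\bB_1*\bB_2$ from~\cite{BG20}. Its reduct to the signature of $\bB_i$ is isomorphic to $\bB_i$. Moreover, every orbit of injective $n$-tuples of the first reduct meets every orbit of injective $n$-tuples of the second.

\begin{lemma}\label{lem:comb}
Let $\phi_1$ and $\phi_2$ be pp-formulas over $\bB_1$ and $\bB_2$ with the same free variables. Then $\phi_1\wedge\phi_2$ is satisfiable in $\bB_1*\bB_2$ if and only if $\phi_1$ and $\phi_2$ have a common kernel.
\end{lemma}
\begin{proof}
Necessity is clear. Given two solutions with the same kernel, list the values of the classes. This gives two injective tuples, and any tuple in the intersection of their orbits yields a solution of $\phi_1\wedge\phi_2$.
\end{proof}

For admissible structures with CSPs in P it follows that $\Csp(\bB_1*\bB_2)$ is in NP, since we can guess the kernel and verify it using $=$ and $\neq$. From now on, all structures are admissible unless stated otherwise. The next lemma is standard; compare the duplication property in~\cite{AFP16}.

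\begin{lemma}\label{lem:twins}
Let $A_0\subseteq A$ be finite sets of elements of $\bB$, and let $n\geq1$. There are pairwise disjoint sets $T_a$, for $a\in A$, with $T_a=\{a\}$ for $a\in A_0$ and $|T_a|=n$ otherwise, such that every map which sends each $a\in A$ into $T_a$ extends to an automorphism.
\end{lemma}
\begin{proof}
Start with $T_a=\{a\}$ for all $a$, and treat the elements $a\in A\setminus A_0$ in turn. Replace $T_a$ by $n$ elements from the orbit of $a$ under the pointwise stabiliser of $\bigcup_{b\neq a}T_b$. Each step maintains disjointness and the extension property.
\end{proof}

In particular, we may keep some values of a solution and move all its other values out of any given finite set. We then say that the other values are chosen \emph{fresh}.

By~\cite{Bod07} (see also~\cite{Bod21}), every $\omega$-categorical structure $\bB$ is homomorphically equivalent to a finite or $\omega$-categorical structure $\bC$ in which every orbit of tuples is pp-definable. It is called the \emph{model-complete core} of $\bB$.

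\begin{lemma}\label{lem:core}
The model-complete core $\bC$ of an admissible structure $\bB$ is admissible, and every pp-formula has the same kernels in $\bB$ and in $\bC$. If $\bB$ is transitive or 2-set-transitive, then so is $\bC$.
\end{lemma}
\begin{proof}
Let $e\colon\bC\to\bB$ and $h\colon\bB\to\bC$ be homomorphisms. Endomorphisms of $\bC$ preserve all orbits. Applied to $he$, this shows that $e$ is an embedding, so the symbol $\neq$ denotes disequality in $\bC$, too. Thus $e$ and $h$ are injective, and the kernels agree.

If an automorphism $\beta$ of $\bB$ maps $e(\bar a)$ to $e(\bar b)$, then $h\beta e$ maps $\bar a$ to $he(\bar b)$, so $\bar a$ and $\bar b$ lie in the same orbit. This proves the last statement. Finally, let $a$ be an element that does not occur in $\bar a$. There are infinitely many $b$ such that $(e(\bar a),b)$ is in the orbit of $(e(\bar a),e(a))$, and each $(he(\bar a),h(b))$ is in the orbit of $(\bar a,a)$. So $\bC$ has no algebraicity.
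\end{proof}

Being $k$-convex, being $r$-local, preventing crosses, and the combined CSP all depend only on kernels. We may therefore replace a structure by its model-complete core whenever this is convenient.

\begin{definition}
Let $\phi(x_1,y_1,\dots,x_k,y_k)$ be a pp-formula and $J\subseteq\{1,\dots,k\}$. Then $\phi$ \emph{realises} $J$ if it has a kernel whose non-singleton classes are exactly the sets $\{x_j,y_j\}$ for $j\in J$.
\begin{itemize}
\item $\phi$ is a \emph{positive $k$-clause} if it entails $\bigvee_i x_i=y_i$ and realises $\{j\}$ for every $j$.
\item $\phi$ is a \emph{negative $k$-clause} if it entails $\bigvee_i x_i\neq y_i$ and, for every $J\subsetneq\{1,\dots,k\}$, has a kernel in which $x_j$ and $y_j$ share a class for $j\in J$, and $\{x_i\}$ and $\{y_i\}$ are classes for $i\notin J$.
\end{itemize}
\end{definition}

Thus a negative 2-clause is a formula that witnesses cross prevention and also has an injective solution. When we write a formula with a list of free variables, these variables are distinct; coincidences are expressed by equality atoms.

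\begin{lemma}\label{lem:clauses}
\begin{enumerate}
\item A structure that is not convex has a positive 2-clause.
\item A structure that is not convex can prevent crosses.
\item A structure can prevent crosses if and only if it has a negative 2-clause.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Some pp-formula has a minimal inconsistent set of at least two disequalities. Adding all but two of them to the formula, we get a pp-formula $\phi(x,y,u,v)$ that entails $x=y\vee u=v$ and has solutions $p$ with $p(u)\neq p(v)$ and $q$ with $q(x)\neq q(y)$. After possibly exchanging $u$ and $v$, we have $p(v)\neq p(x)=p(y)$. The formula
\[
\exists u\,\big(\phi(x,y,u,v)\wedge\phi(x,y,u,v')\big)
\]
entails $x=y\vee v=v'$. It realises $\{1\}$, because the value $p(v)$ can be replaced by a fresh one while the other values of $p$ are kept. It still has a solution with $x\neq y$ and $v=v'$. Now apply the same construction to the first pair. The result realises $\{2\}$ and still realises $\{1\}$.

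(2) Let $\phi$ be a positive 2-clause. Then
\[
\exists w,w'\,\big(\phi(x,w,u,w')\wedge w\neq y\wedge w'\neq v\big)
\]
entails $x\neq y\vee u\neq v$. A solution of $\phi$ with $x\neq w$ lets us take $y=x$ and $v$ fresh. A solution with $u\neq w'$ lets us take $v=u$ and $y$ fresh. We may also take both $y$ and $v$ fresh. So this formula is a negative 2-clause.

(3) By the proof of (2), only convex structures remain to be considered. Let $\psi$ witness cross prevention. Each disequality between its four variables holds in one of the two prescribed solutions, so $\psi$ has an injective solution by convexity.
\end{proof}

\section{On the Necessity of Convexity}\label{sec:hard}
In the reductions below, $F$ is a propositional formula in conjunctive normal form with three literal occurrences per clause; repetitions are allowed. Two occurrences are \emph{complementary} if one is a positive and the other a negative occurrence of the same variable.

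Let $\phi$ be a positive 2-clause of $\bB_1$. For every occurrence $o$ we introduce variables $x_o,y_o$. Let $\Phi_F$ be the conjunction of the formulas $\phi(x_o,y_o,x_{o'},y_{o'})$ over all complementary $o,o'$ with $o$ positive. We think of $x_o\neq y_o$ as the claim that $o$ is true.

\begin{lemma}\label{lem:variables}
\begin{enumerate}
\item For every solution of $\Phi_F$ there is a truth assignment under which all occurrences $o$ with $x_o\neq y_o$ are true.
\item Fix a truth assignment. Let $\pi$ be a partition in which $\{x_o\}$ and $\{y_o\}$ are classes for every true $o$, in which $x_o$ and $y_o$ share a class for every false $o$, and in which no class contains variables of both a positive and a negative occurrence. Then $\pi$ is a kernel of $\Phi_F$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), note that $\phi$ excludes $x_o\neq y_o\wedge x_{o'}\neq y_{o'}$ for complementary $o,o'$.

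For (2), choose six distinct elements such that $\phi(a,a,c,c')$ and $\phi(d,d',e,e)$ hold, and apply Lemma~\ref{lem:twins} to them with $A_0=\emptyset$ and $n$ large. Give distinct values to distinct classes of $\pi$, choosing the values of $(x_o,y_o)$ as follows:
\[
\begin{array}{l|cc}
 & o\text{ false} & o\text{ true}\\\hline
o\text{ positive} & T_a\times T_a & T_d\times T_{d'}\\
o\text{ negative} & T_e\times T_e & T_c\times T_{c'}
\end{array}
\]
Every conjunct of $\Phi_F$ is then evaluated on an image of $(a,a,c,c')$ or $(d,d',e,e)$ under an automorphism.
\end{proof}

\begin{proposition}\label{prop:neg3}
If $\bB_1$ is not convex and $\bB_2$ has a negative 3-clause, then $\Csp(\bB_1*\bB_2)$ is NP-hard.
\end{proposition}
\begin{proof}
Satisfiability is NP-hard even if each clause of $F$ is entirely positive or entirely negative~\cite{Gol78}. Take $\Phi_F$, and impose the negative 3-clause on the three pairs $(x_o,y_o)$ of each clause of $F$. In a solution, each clause of $F$ has an occurrence with $x_o\neq y_o$, so $F$ is satisfiable by Lemma~\ref{lem:variables}(1).

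Conversely, fix a satisfying assignment. For each clause of $F$, take the kernel that the negative 3-clause provides for the set $J$ of false occurrences. Choosing fresh values for each clause, we see that the union of these kernels is a kernel of the $\bB_2$-part. By Lemma~\ref{lem:variables}(2) it is also a kernel of $\Phi_F$, and Lemma~\ref{lem:comb} applies.
\end{proof}

In the second reduction the clauses of $F$ are expressed in $\bB_1$, and $\bB_2$ connects them to $\Phi_F$. Call a negative 2-clause $\psi$ \emph{flexible} if for all elements $c,c'$ there are distinct $a,a'\notin\{c,c'\}$ with $\psi(a,a',c,c')$, and, in case $c\neq c'$, there is also $a\notin\{c,c'\}$ with $\psi(a,a,c,c')$.

\begin{lemma}\label{lem:pos3}
Each of the following conditions implies that $\Csp(\bB_1*\bB_2)$ is NP-hard:
\begin{enumerate}
\item $\bB_1$ has a positive 3-clause and $\bB_2$ has a negative 2-clause;
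\item $\bB_1$ is not 2-convex and $\bB_2$ has a flexible negative 2-clause.
\end{enumerate}
\end{lemma}
\begin{proof}
In both cases $\bB_1$ has a pp-formula $\theta(u_1,v_1,u_2,v_2,u_3,v_3)$ that entails $\bigvee_i u_i=v_i$ and has, for each $j$, a solution $t_j$ satisfying $u_i=v_i$ only for $i=j$. In case (1) we use the positive 3-clause, with $t_j$ realising $\{j\}$. In case (2) we obtain $\theta$ from a minimal inconsistent set of at least three disequalities. In particular $\bB_1$ is not convex, so $\Phi_F$ is available. Let $\psi$ be the given negative 2-clause.

For each occurrence $o$, introduce further variables $u_o,v_o$. The instance consists of $\Phi_F$, of one copy of $\theta$ on the three pairs $(u_o,v_o)$ of each clause of $F$, and of $\psi(x_o,y_o,u_o,v_o)$ for each $o$. In a solution, each clause of $F$ has an occurrence with $u_o=v_o$ and hence $x_o\neq y_o$. So $F$ is satisfiable.

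Conversely, fix a satisfying assignment and select one true occurrence in each clause. Take a solution of $\Phi_F$ whose only identifications are $x_o=y_o$ for the false $o$. Extend it to each copy of $\theta$ by the solution $t_j$ for the selected occurrence, with fresh values. Let $\pi$ be the resulting kernel. For no $o$ does $\pi$ identify both $x_o$ with $y_o$ and $u_o$ with $v_o$.

In case (1), these are the only kinds of identifications in $\pi$. The copies of $\psi$ have disjoint variables and $\psi$ realises $\emptyset$, $\{1\}$ and $\{2\}$, so $\pi$ is a kernel of the $\bB_2$-part. In case (2), first give the variables $u_o,v_o$ any values in $\bB_2$ that induce the partition prescribed by $\pi$. Then use flexibility to find fresh values for each pair $x_o,y_o$. Again $\pi$ is a kernel of the $\bB_2$-part.
\end{proof}

We now bring in transitivity. Its role is that solutions of two formulas with just one common variable can always be glued, with fresh values elsewhere. For admissible structures, the next result generalises both the hardness part of~\cite[Theorem~1.4]{BG20} and~\cite[Theorem~1.3]{BGR22}.

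\begin{proposition}\label{prop:transhard}
If $\bB_1$ is transitive and not convex, and $\bB_2$ can prevent crosses, then $\Csp(\bB_1*\bB_2)$ is NP-hard.
\end{proposition}
\begin{proof}
Let $\phi$ be a positive 2-clause of $\bB_1$, and consider
\[
\exists w_0,\dots,w_3\,\Big(w_0\neq w_3\wedge\bigwedge_{i=1}^3\phi(w_{i-1},w_i,u_i,v_i)\Big).
\]
This formula entails $\bigvee_i u_i=v_i$. To realise $\{j\}$, glue solutions of the three conjuncts from left to right. Use one that realises $\{2\}$ for $i=j$, and one that realises $\{1\}$ for $i\neq j$. So we have a positive 3-clause, and Lemmas~\ref{lem:clauses}(3) and~\ref{lem:pos3}(1) apply.
\end{proof}

It remains to treat the situation where the convex structure is the transitive one.

\begin{lemma}\label{lem:local}
Let $r\geq1$. A transitive convex structure that is not $r$-local has a negative $(r+1)$-clause.
\end{lemma}
\begin{proof}
Let $\phi$ and $\pi$ witness that $r$-locality fails. Call a partition \emph{mergeable} if all of its classes can be merged simultaneously.

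\emph{Case 1: some mergeable partition is not a kernel.} Let $\rho$ be such a partition, minimal with respect to refinement. As $\phi$ has an injective solution, $\rho$ has a class that we can split into two parts. The resulting partition is a kernel. Identifying the variables in each of its classes turns $\phi$ into a formula $\eta$ with an injective solution. Let $x,y$ be the variables of $\eta$ that stand for the two parts.

The formula $\eta\wedge x=y$ is satisfiable, but not by a solution whose only identification is $x=y$. By convexity it entails $u=v$ for two distinct variables with $\{u,v\}\neq\{x,y\}$, say $v\notin\{x,y\}$. Let $\iota(x,y,v,v')$ be the conjunction of $\eta$ with a copy of $\eta$ in which $v$ is renamed to $v'$, with all other variables existentially quantified. Then $\iota$ entails $x=y\Rightarrow v=v'$. It has a solution with $x=y$, and by Lemma~\ref{lem:twins} it has an injective solution. Consider
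\[
\exists w_0,\dots,w_{r+1}\,\Big(w_0\neq w_{r+1}\wedge\bigwedge_{i=1}^{r+1}\iota(x_i,y_i,w_{i-1},w_i)\Big).
\]
This formula entails $\bigvee_i x_i\neq y_i$. Given $J\subsetneq\{1,\dots,r+1\}$, glue solutions from left to right, using one with $x=y$ for $i\in J$ and an injective one for $i\notin J$. At step $i$, the only old value that is reused is that of $w_{i-1}$. Hence $w_0\neq w_{r+1}$, and $x_i$ and $y_i$ form singleton classes for $i\notin J$. So we have a negative $(r+1)$-clause.

\emph{Case 2: every mergeable partition is a kernel.} Then $\pi$ is not mergeable. Let $\rho$ be a minimal non-mergeable refinement of $\pi$. Any $r$ classes of $\pi$ can be merged, so $\rho$ has at least $r+1$ non-singleton classes. Split $r+1$ of them into two parts each, and choose representatives $x_i,y_i$ of the two parts of the $i$-th one. Add to $\phi$ all equalities of the refined partition, and existentially quantify all variables other than the representatives. The result entails $\bigvee_i x_i\neq y_i$. By the minimality of $\rho$, it realises every proper subset of $\{1,\dots,r+1\}$.
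\end{proof}

\begin{lemma}\label{lem:flex}
A transitive 2-local model-complete core that can prevent crosses has a flexible negative 2-clause.
\end{lemma}
\begin{proof}
If there is only one orbit of pairs of distinct elements, every negative 2-clause is flexible. Otherwise, let $O_1\neq O_2$ be two such orbits, and let $\psi(x,y,u,v)$ be $O_1(x,u)\wedge O_2(y,v)$. This formula entails $x\neq y\vee u\neq v$. By transitivity, for all $c,c'$ there are fresh distinct $a,a'$ with $\psi(a,a',c,c')$.

Now let $c\neq c'$, and let $O$ be the orbit of $(c,c')$. The formula $O_1(x,u)\wedge O_2(y,v)\wedge O(u',v')$ has an injective solution. Any two of the sets $\{x,y\}$, $\{u,u'\}$, $\{v,v'\}$ can be merged, because this amounts to gluing the three conjuncts along a path. By 2-locality these three sets form a kernel. Applying an automorphism, we find $a\notin\{c,c'\}$ with $\psi(a,a,c,c')$.
\end{proof}

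\begin{proposition}\label{prop:partner}
Let $\bB_1$ be non-convex, and let $\bB_2$ be transitive, convex, and able to prevent crosses. Unless $\bB_1$ is 2-convex and $\bB_2$ is 2-local, $\Csp(\bB_1*\bB_2)$ is NP-hard.
\end{proposition}
\begin{proof}
If $\bB_2$ is not 2-local, apply Lemma~\ref{lem:local} and Proposition~\ref{prop:neg3}. Otherwise $\bB_1$ is not 2-convex. Replace $\bB_2$ by its model-complete core, and apply Lemmas~\ref{lem:flex} and~\ref{lem:pos3}(2).
\end{proof}

\section{Tractable Combinations without Convexity}\label{sec:easy}
An instance of $\Csp(\bB_1*\bB_2)$ has the form $S_1\wedge S_2$, where $S_i$ is an instance of $\Csp(\bB_i)$. We regard both parts as formulas in the same set $V$ of variables. Suppose that $\bB_2$ is convex and $\Csp(\bB_2)$ is in P. Then in polynomial time we can reject if $S_2$ is unsatisfiable, and otherwise identify all variables whose equality is entailed by $S_2$. In this situation we may therefore assume that $S_2$ has an injective solution.

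\subsection{A reduction to 2-SAT}
The algorithm in this subsection needs no transitivity. It rests on two properties of 2-convex structures. The first is proved by a majority argument in the style of Baker and Pixley~\cite{BP75}.

\begin{lemma}\label{lem:helly}
Let $S$ be a satisfiable instance over a 2-convex structure, and let $C_1,\dots,C_m$ be sets of variables. If for all $i,j$ some solution is non-constant on both $C_i$ and $C_j$, then some solution is non-constant on all of $C_1,\dots,C_m$.
\end{lemma}
\begin{proof}
We use induction on $m$, and may assume that $m\geq3$. For $i\in\{1,2,3\}$, let $s_i$ be a solution that is non-constant on every $C_j$ with $j\neq i$. Consider the instance whose variables are the triples in $s_1(V)\times s_2(V)\times s_3(V)$ and whose constraints are all atomic formulas that hold in each coordinate. The three projections are solutions.

Let $D$ consist of the disequalities between triples that differ in at least two coordinates. Any two members of $D$ are satisfied by a common projection. By 2-convexity, some solution $h$ satisfies all of $D$. In a set of triples on which $h$ is constant, any two triples differ in at most one coordinate, and it follows that two of the coordinates are constant on the whole set. Now $v\mapsto h(s_1(v),s_2(v),s_3(v))$ is a solution of $S$. If it were constant on $C_j$, then two of $s_1,s_2,s_3$ would be constant on $C_j$, which is not the case.
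\end{proof}

For a set $e$ of at most one disequality that is consistent with $S$, write $x\sim_e y$ if $S\wedge\bigwedge e$ entails $x=y$. Let $\mathcal C(S)$ be the family of all non-singleton classes of all the equivalence relations $\sim_e$. It has at most $|V|^3$ members.

\begin{lemma}\label{lem:classes}
Let $S$ be an instance over a 2-convex structure, and let $\pi$ be a kernel of $S$ that is minimal with respect to refinement. Then every non-singleton class of $\pi$ belongs to $\mathcal C(S)$.
\end{lemma}
\begin{proof}
Let $D$ be the set of disequalities between variables in different classes of $\pi$. Below, $e$ and $e'$ denote subsets of $D$ of size at most one, so $\sim_e$ and $\sim_{e'}$ refine $\pi$. If $x$ and $z$ lie in the same class of $\pi$, then $D\cup\{x\neq z\}$ is inconsistent by minimality. By 2-convexity, $x\sim_{e'}z$ for some $e'$.

Let $X$ be a class of $\pi$. Among the subsets of $X$ that are a class of some $\sim_e$, let $C$ be maximal, and fix a corresponding $e$. Suppose that $z\in X\setminus C$. Pick $x\in C$ and $e'$ with $x\sim_{e'}z$. By the maximality of $C$, there is $y\in C$ with $y\not\sim_{e'}z$. Then $e\cup e'\cup\{y\neq z\}$ is inconsistent, whereas $e\cup e'$, $e\cup\{y\neq z\}$ and $e'\cup\{y\neq z\}$ are consistent. This contradicts 2-convexity, so $C=X$.
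\end{proof}

\begin{proposition}\label{prop:2sat}
If $\bB_1$ is 2-convex, $\bB_2$ is 2-local, and both have a CSP in P, then $\Csp(\bB_1*\bB_2)$ is in P.
\end{proposition}
\begin{proof}
We may assume that $S_2$ has an injective solution and that $S_1$ is satisfiable. Compute $\mathcal C(S_1)$, and introduce a Boolean variable $m_C$ for each member $C$. For all $C,C'\in\mathcal C(S_1)$, possibly equal, write down
\begin{itemize}
\item the clause $m_C\vee m_{C'}$ if every solution of $S_1$ is constant on $C$ or on $C'$;
\item the clause $\neg m_C\vee\neg m_{C'}$ if no solution of $S_2$ is constant on both $C$ and $C'$.
\end{itemize}
The first condition is tested by trying all choices of one disequality within $C$ and one within $C'$. The second is a single instance of $\Csp(\bB_2)$. So the 2-SAT formula can be built and solved in polynomial time.

A solution of $S_1\wedge S_2$ gives a satisfying assignment: make $m_C$ true if and only if the solution is constant on $C$. Conversely, fix a satisfying assignment. By Lemma~\ref{lem:helly}, some solution of $S_1$ is non-constant on every $C$ for which $m_C$ is false. Let $\pi$ be a minimal kernel of $S_1$ that refines the kernel of this solution. By Lemma~\ref{lem:classes}, each non-singleton class $C$ of $\pi$ lies in $\mathcal C(S_1)$, and $m_C$ must be true. Hence any two classes of $\pi$ can be merged in $S_2$. By 2-locality, $\pi$ is also a kernel of $S_2$.
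\end{proof}

\subsection{Structures that cannot prevent crosses}

\begin{proposition}\label{prop:nocross}
Let $\bB_2$ be transitive and unable to prevent crosses, with $\Csp(\bB_2)$ in P. Then there is $k\geq2$ such that, for every $\bB_1$, the problems $\Csp(\bB_1*\bB_2)$ and $\Csp(\bB_1,\NAE_k)$ are polynomial-time equivalent.
\end{proposition}
\begin{proof}
We may assume that $\bB_2$ is a model-complete core. It is convex by Lemma~\ref{lem:clauses}, and hence 1-local by Lemma~\ref{lem:local}.

We claim that any two injective tuples of the same length lie in the same orbit. Otherwise, let $n\geq2$ be minimal such that there are two orbits $O_1\neq O_2$ of injective $n$-tuples. The formula
\[
\exists\bar w\,\big(O_1(x,u,\bar w)\wedge O_2(y,v,\bar w)\big)
\]
entails $x\neq y\vee u\neq v$. Take $(a,c,\bar d)\in O_1$. By the minimality of $n$ there are $c'$ and $a'$ such that $(a,c',\bar d)$ and $(a',c,\bar d)$ lie in $O_2$, and we can choose them fresh. So $\bB_2$ can prevent crosses, a contradiction. It follows that membership of a tuple in a relation of $\bB_2$ depends only on which of its entries are equal.

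Let $S$ be an instance with an injective solution. Call a minimal set of variables that cannot be merged an \emph{obstruction}. By 1-locality, the kernels of $S$ are exactly the partitions in which no class contains an obstruction. If $X$ is an obstruction, then an assignment whose only non-singleton class is $X$ violates some atom of $S$. The variables of $X$ that occur in this atom cannot be merged either, so all variables of $X$ occur in it. Thus the size of obstructions is bounded by the largest arity in the signature. Let $k$ be the largest size of an obstruction in any such instance. Because of $\neq$, we have $k\geq2$.

Given $S_1\wedge S_2$, where $S_2$ has an injective solution, we can list the obstructions of $S_2$ in polynomial time. We replace $S_2$ by one $\NAE_k$-constraint for each of them, repeating variables if necessary. This gives one reduction. For the other, take an instance with an obstruction $X$ of size $k$ and existentially quantify all variables outside $X$. By 1-locality the resulting formula defines $\NAE_k$ in $\bB_2$, so we can substitute it for every $\NAE_k$-constraint.
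\end{proof}

\subsection{Eliminating not-all-equal constraints}
We show that, for a 2-set-transitive non-convex structure, $\NAE_k$ can be added without losing tractability. The first step is a restricted form of convexity.

\begin{lemma}\label{lem:star}
Let $\bB$ be transitive, and suppose that $\Csp(\bB)$ is not NP-hard. Let $\phi$ be a satisfiable pp-formula, and let $\bar y$ be a tuple of its free variables that is mapped into the same orbit by all solutions. Let $D$ be a set of disequalities, each of which involves a variable of $\bar y$ and is consistent with $\phi$. Then $D$ is consistent with $\phi$.
\end{lemma}
\begin{proof}
Otherwise, a minimal inconsistent subset of $D$ gives a pp-formula $\eta(y,z,u,v)$ that entails $y=z\vee u=v$, where $y$ and $u$ stand for variables of $\bar y$. By the assumption on $\bar y$, it has solutions of the form $(a,a,c,c')$ and $(a,a',c,c)$ with $a'\neq a$ and $c'\neq c$.

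We first construct a pp-formula $\sigma(y,z,z')$ that entails $y=z\vee y=z'$, and that has a solution with $y\neq z$ as well as one with $y\neq z'$. If $a=c$, take $\eta(y,z,y,z')$. If $a\neq c$, let $\eta'(y,z,u,u')$ be $\exists v\,(\eta(y,z,u,v)\wedge\eta(y,z,u',v))$. It entails $y=z\vee u=u'$. Since $c\notin\{a,c'\}$, there is $c''\neq c$ with $\eta(a,a,c'',c')$. So $\eta'$ holds on $(a,a,c,c'')$, on $(a,a,c'',c)$, and on $(a,a',c,c)$. Let $\sigma$ be
\[
\exists u_0,u_1,u_2\,\big(u_0\neq u_2\wedge\eta'(y,z,u_0,u_1)\wedge\eta'(y,z',u_1,u_2)\big).
\]
It entails $y=z\vee y=z'$ and holds on $(a,a,a')$ and on $(a,a',a)$.

Now let $\gamma(y,z_1,z_2,z_3)$ be $\exists w\,(\sigma(y,z_1,w)\wedge\sigma(w,z_2,z_3))$. It entails $\bigvee_i y=z_i$. By gluing, for each $i$ it has a solution in which $z_i$ is the only one of $z_1,z_2,z_3$ that equals $y$.

Let $F$ be a 3-SAT instance in which no clause contains complementary occurrences. Use one variable $y$, and a variable $z_o$ for each occurrence $o$. Impose $\gamma$ on $y$ and the three variables of each clause, and impose $z_o\neq z_{o'}$ for all complementary $o,o'$. In a solution, the occurrences with $z_o=y$ meet every clause and can all be made true. Conversely, given a satisfying assignment, select one true occurrence per clause and take the corresponding solutions of $\gamma$. Choose them with a common value for $y$ and with fresh values otherwise. Complementary occurrences are never both selected, so the disequalities hold. Hence $\Csp(\bB)$ is NP-hard, a contradiction.
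\end{proof}

The polymorphism in the next lemma has the same pattern of equal values as the operation $\mathrm{mi}$ of Bodirsky and K\'ara~\cite{BK10} is allowed to have. It is constructed in the way that binary injective polymorphisms are obtained from convexity~\cite{Bod21}.

\begin{lemma}\label{lem:order}
Let $\bB$ be a 2-set-transitive, non-convex model-complete core, and suppose that $\Csp(\bB)$ is not NP-hard. Then some orbit of pairs is a dense linear order $<$ without endpoints, and there is a binary polymorphism $g$ such that $g(a,b)=g(a',b')$ implies
\[
a=a'\ \text{ if }a\leq b,\qquad\text{and}\qquad b=b'\ \text{ if }a\geq b.
\]
\end{lemma}
\begin{proof}
Let $A$ be a finite set of elements. Consider the pp-formula with variables $A^2$ that consists of all atomic formulas true in $\bB^2$, together with the pp-definition of the orbit of an enumeration of $A$, imposed on the diagonal. Both projections are solutions. By Lemma~\ref{lem:star}, some solution gives each diagonal pair a value that is taken by no other pair.

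A countable structure maps homomorphically to an $\omega$-categorical one if all its finite substructures do~\cite{Bod21}. Applying this to $\bB^2$ with the required disequalities added, we obtain a polymorphism $g$ with $g(a,a)\neq g(b,c)$ whenever $(b,c)\neq(a,a)$. Let $X$ be the set of all $(a,b)$ such that $g(a,b)=g(a',b')$ implies $a=a'$. Let $Y$ be the set of all $(a,b)$ such that it implies $b=b'$. The diagonal is contained in $X\cap Y$.

Take a positive 2-clause $\phi(x,y,u,v)$. Let $O$ be the orbit of the values of $(x,u)$ in a solution realising $\{1\}$, and let $O'$ be the corresponding orbit for a solution realising $\{2\}$. We claim that
\begin{equation}\label{eq:move}
(m,n)\in Y,\quad (m,a)\in O,\quad (n,b)\in O'\qquad\Longrightarrow\qquad(a,b)\in Y\setminus X.
\end{equation}
Indeed, there are $a'\neq a$ and $n'\neq n$ such that $\phi(m,m,a,a')$ and $\phi(n,n',b,b)$ hold. Since $g$ preserves $\phi$ and $g(m,n)\neq g(m,n')$, we get $g(a,b)=g(a',b)$. Thus $(a,b)\notin X$. If this value were also $g(a'',b'')$ with $b''\neq b$, then preservation of $\neq$ would give both $a''=a$ and $a''=a'$. So $(a,b)\in Y$, which proves~\eqref{eq:move}.

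If $O=O'$, then~\eqref{eq:move} with $m=n$ and $a=b$ gives a diagonal pair outside $X$. So $O\neq O'$. By 2-set-transitivity, $O$ is a tournament and $O'$ is its converse. Write $a<b$ for $(a,b)\in O$. Suppose that there is a cycle $m_0<m_1<\dots<m_\ell=m_0$. By~\eqref{eq:move} and induction, $(m_i,m_{\ell-i})\in Y\setminus X$ for $1\leq i\leq\ell$, which is impossible for $i=\ell$. So $<$ is a linear order. It is dense because it is a single orbit, and it has no endpoints by transitivity.

If $b<a$, choose $m$ with $b<m<a$ and apply~\eqref{eq:move} to $(m,m)$. This gives $(a,b)\in Y$. Exchanging the arguments of $g$, we likewise get $(a,b)\in X$ for $a<b$.
\end{proof}

The following algorithm adapts the method of free sets from~\cite{BK10}. Here it has to work with no information about the relations of $\bB$ other than a decision procedure for $\Csp(\bB)$.

\begin{proposition}\label{prop:nae}
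Let $\bB$ be 2-set-transitive and not convex. If $\Csp(\bB)$ is in P, then so is $\Csp(\bB,\NAE_k)$ for every $k$.
\end{proposition}
\begin{proof}
The problem is in NP, so we are done if $\Csp(\bB)$ is NP-hard. Otherwise, pass to the model-complete core and let $<$ and $g$ be as in Lemma~\ref{lem:order}. As $<$ is pp-definable, it is preserved by $g$ and may be used in queries to $\Csp(\bB)$.

We are given an instance $S$ of $\Csp(\bB)$, which we may assume to be satisfiable, and a family $\mathcal N$ of non-empty sets of variables. Call $W\subseteq V$ \emph{solvable} if some solution of $S$ is non-constant on every member of $\mathcal N$ that is contained in $W$. We have to decide whether $V$ is solvable.

Fix a non-empty $W$. A set $L\subseteq W$ is \emph{free} if, for some solution $s$ of $S$, it is the set of variables at which $s|_W$ attains its minimum. It is \emph{good} if it contains no member of $\mathcal N$. If $W$ is solvable, then it has a good free set, and hence a good minimal free set.

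\emph{Claim 1. If $L$ is free and good, then $W$ is solvable if and only if $W\setminus L$ is.}
Only the backward direction for $L\neq W$ needs a proof. Let $s$ witness that $L$ is free, and let $t$ witness that $W\setminus L$ is solvable. Since $<$ is a single orbit, we can move the two smallest values of $s|_W$ by an automorphism so that $s(L)<t(W)<s(W\setminus L)$. Consider the solution $r=g(s,t)$, and let $w,w'\in W$ with $r(w)=r(w')$. If $w\in L$, then $s(w)=s(w')$, so $w'\in L$. If $w\notin L$, then $t(w)=t(w')$. Hence $r$ is non-constant on the members of $\mathcal N$ inside $W$ that meet both $L$ and $W\setminus L$, and on those inside $W\setminus L$. There are none inside $L$.

\emph{Claim 2. Distinct minimal free sets are disjoint.}
Let $L\neq L'$ be minimal free sets with witnesses $s$ and $t$, and suppose that $y\in L\cap L'$. By transitivity we may assume that $s(y)=t(y)$. Let $r=g(s,t)$. Since $g$ preserves $<$, we have $r(y)<r(w)$ for all $w\in W\setminus(L\cup L')$. By Lemma~\ref{lem:order}, $r$ takes disjoint sets of values on $L\cap L'$, on $L\setminus L'$, and on $L'\setminus L$. So the free set given by $r$ lies within one of these three sets. Each of them is a proper subset of $L$ or of $L'$, contradicting minimality.

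A set $U\subseteq W$ contains a free set if and only if $S\wedge\bigwedge_{w\in W\setminus U}x<w$ is satisfiable for some $x\in U$. This can be tested in polynomial time. Deleting variables from $U$ for as long as the test succeeds produces a minimal free set. By Claim~2, we can list all minimal free sets by starting with $U=W$ and removing each one from $U$ once it is found.

The algorithm starts with $W=V$. If no minimal free set is good, it rejects. Otherwise it removes a good one from $W$ and repeats. It accepts when $W$ is empty, and it is correct by Claim~1.
\end{proof}

We can now prove the results stated in the introduction. Membership in NP was noted after Lemma~\ref{lem:comb}.

\begin{proof}[Proof of Theorem~\ref{thm:trans} and Corollary~\ref{cor:2set}]
Item (1) is the result of Nelson and Oppen. Item (2) is Proposition~\ref{prop:transhard}. Item (3) follows from Propositions~\ref{prop:nocross} and~\ref{prop:nae}. The corollary is a special case.
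\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
The tractable cases are covered by the result of Nelson and Oppen and by Proposition~\ref{prop:2sat}. Suppose that neither applies. If some transitive $\bB_i$ is not convex, then the problem is NP-hard by Proposition~\ref{prop:transhard}. Otherwise one structure is transitive and convex while the other is not convex, and the problem is NP-hard by Proposition~\ref{prop:partner}.
\end{proof}

\section{Examples}\label{sec:examples}
We begin with a hard combination in which neither structure is 2-set-transitive or definable in $(\Q;<)$ on its own domain.

\begin{example}
The structure $(\Q;\neq,\leq,R_{\mathrm{mi}})$, where $R_{\mathrm{mi}}$ is defined by $x\geq y\vee x>z$, is not convex and has a CSP in P~\cite{BK10,BG20}. Let $\bB_1$ consist of countably many disjoint copies of it, with $\neq$ interpreted as disequality on the whole domain. Then $\bB_1$ is admissible, transitive, and not convex. Its CSP is in P, since the connected components formed by the constraints other than $\neq$ can be solved separately. Let $\bB_2$ be the random graph with $\neq$, the edge relation $E$, and the non-edge relation $N$. Its CSP is in P, and it prevents crosses by $E(x,u)\wedge N(y,v)$. By Theorem~\ref{thm:trans}, $\Csp(\bB_1*\bB_2)$ is NP-complete.
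\end{example}

In the next two examples, $P$ and $Q$ are disjoint countably infinite sets, which we call \emph{sides}. The binary relation $D$ holds between elements on different sides.

\begin{example}\label{ex:two}
Let $\bB_1=(P\cup Q;\neq,D,R)$, where
\[
R=\{(a,a)\mid a\in P\}\cup Q^2.
\]
This structure is admissible, and its orbits of elements are $P$ and $Q$. The formula $R(x,y)\wedge R(u,v)\wedge D(x,u)$ entails $x=y\vee u=v$ but neither disjunct. So $\bB_1$ is not convex, and it can prevent crosses by Lemma~\ref{lem:clauses}. (A non-convex structure without algebraicity whose CSP is even solvable in Datalog was given by Marimon and Pinsker~\cite{MP24}.)

Consider an instance without equality atoms and without atoms $x\neq x$. Each connected component of its $R$-constraints must be placed on one side, and is collapsed to a point if that side is $P$. No other identifications are needed. So the instance is equivalent to a system of conditions of two kinds. A $D$-constraint says that two components lie on different sides. A disequality within a component says that this component lies in $Q$. Such a system can be solved in polynomial time, and a minimal unsolvable one contains at most two conditions of the second kind. Hence $\Csp(\bB_1)$ is in P and $\bB_1$ is 2-convex.

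Let $\bB_2$ be the random tournament with $\neq$. It is admissible and 2-set-transitive, and it prevents crosses by $x\to u\wedge v\to y$. A partition is a kernel of an instance without equality atoms if and only if no constraint lies within a class and no two classes are joined by edges in both directions. Hence $\Csp(\bB_2)$ is in P and $\bB_2$ is 2-local.

By Proposition~\ref{prop:2sat}, $\Csp(\bB_1*\bB_2)$ is in P. Neither structure is preserved by all permutations or has a constant polymorphism, and $\bB_1$ has no binary injective polymorphism. So Conjecture~7.1 of~\cite{BGR22} predicts NP-hardness. All hypotheses of~\cite[Theorem~1.4]{BG20} hold, except for the 2-set-transitivity of $\bB_1$.
\end{example}

\begin{example}\label{ex:noneq}
Here the structures do not contain $\neq$. Let $E$ hold between elements on the same side. Let $T$ consist of the triples whose entries lie on one side and are not pairwise distinct. Put $\bB_1=(P\cup Q;E,D,T)$ and $\bB_2=(P\cup Q;E,D)$, with the symbols of $\bB_2$ renamed. Both structures are $\omega$-categorical, transitive, and without algebraicity, and both prevent crosses by $E(x,u)\wedge D(y,v)$. Neither is preserved by all permutations or has a constant polymorphism. The relation $T$ shows that $\bB_1$ is not convex.

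An instance of the combined CSP requires a choice of a $\bB_1$-side and a $\bB_2$-side for each variable, subject to linear equations over the two-element field. If the equations have a solution, identify all variables that receive the same pair of sides. At most two classes remain on each $\bB_1$-side, so all $T$-constraints hold. By Lemma~\ref{lem:comb}, whose proof does not use $\neq$, the instance is satisfiable. So $\Csp(\bB_1*\bB_2)$ is in P, again contrary to the conjecture.
\end{example}

\section{Towards a General Complexity Classification}\label{sec:open}
Our results do not classify all combinations of admissible structures. Two kinds of cases remain.

First, suppose that $\bB_1$ is transitive and non-convex but not 2-set-transitive. Then Theorem~\ref{thm:trans}(3) reduces the combination to a first-order expansion of $\bB_1$, but it does not determine the complexity of that expansion. We do not know whether Proposition~\ref{prop:nae} holds for all transitive structures. The linear order from Lemma~\ref{lem:order}, on which our algorithm depends, need not exist there. A positive answer would extend Corollary~\ref{cor:2set} verbatim to transitive structures.

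Second, we have no dichotomy when neither structure is transitive, or when an intransitive structure is involved and one of the two cannot prevent crosses. Propositions~\ref{prop:neg3} and~\ref{prop:2sat} and Lemma~\ref{lem:pos3} hold without any transitivity assumption, but Lemmas~\ref{lem:local} and~\ref{lem:flex} rely on it. Example~\ref{ex:two} shows that, unless P=NP, convexity and cross prevention alone cannot determine the complexity in general.

\end{document}
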